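\documentclass[english]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{theo}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title[Symplectic birational maps over any field]{Generators and syzygies of the symplectic Cremona group of the plane over any field}
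\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give generators, over an arbitrary field, for the group of birational maps of the plane preserving $dx\wedge dy/xy$. Monomial maps and shears suffice if and only if the field is algebraically closed. Otherwise one has to add infinitely many maps coming from de Jonqui\`eres, Geiser and Bertini involutions, and none of those on our list can be omitted.

We also describe the relations of all orders, by letting the group act on a contractible complex built from affine surfaces labelled by Kodaira's types. For the finitely generated subgroup $H$ of Usnich and Blanc, this gives a contractible two-dimensional complex of pentagons. Hence $H$ is of type $F_\infty$, and we compute its homology.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The group $\Symp(k)$}
Let $k$ be a field, let $T=\Spec k[x^{\pm1},y^{\pm1}]$, and let
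$$\omega_0=\frac{dx\wedge dy}{xy}.$$
We write $\Symp(k)$ for the group of birational maps of the plane over $k$ which fix $\omega_0$, and $\Symp^\pm(k)$ for the group of those which fix it up to sign. The two groups coincide in characteristic $2$. The second one contains $\Aut(T)=(k^*)^2\rtimes\GL(2,\ZZ)$, and in particular $\tau\colon(x,y)\mapsto(y,x)$. Both contain the \emph{shears}
$$s_f\colon (x,y)\dasharrow (x,f(x)y),\qquad f\in k(x)^*.$$

Blanc \cite{Bla} proved two conjectures of Usnich \cite{Usn}. The first says that $\Symp(\C)$ is generated by $\SL(2,\ZZ)$, $(\C^*)^2$ and $P\colon(x,y)\dasharrow(y,\frac{y+1}{x})$, or equivalently by $\SL(2,\ZZ)$ and the shears. The second says that $H=\langle\SL(2,\ZZ),P\rangle$ has the presentation
$$H=\langle I,C,P\mid I^4=C^3=[C,I^2]=P^5=1,\ PCP=I\rangle,$$
where $I=(1/y,x)$ and $C=(y/x,1/x)$. The first result was later refined, over $\C$, into the statement that any two toric models of a log Calabi--Yau surface are related by mutations \cite{HK,Lut}. A Sarkisov program for volume preserving maps is given in \cite{CK}, and obstructions to generation in higher dimension in \cite{LoZ}. In this article we remove the hypothesis on the field, and we go from relations to all higher syzygies.

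\subsection{The results}
A \emph{cycle} is a curve made of $n\ge1$ copies of $\p^1_k$, where $\infty$ on each copy is glued transversally to $0$ on the next one, in cyclic order. A \emph{model} is a regular projective surface $X$ with function field $k(x,y)$ on which $D_X=-\div(\omega_0)$ is a cycle. We call $D_X$ the \emph{boundary} and $U_X=X\setminus D_X$ the \emph{interior}. The \emph{sequence} of $X$ is the cyclic list of the self-intersections of the components of $D_X$. An interior is viewed as a set of local rings of $k(x,y)$, so interiors are ordered by inclusion and permuted by $\Symp^\pm(k)$.

A \emph{Kodaira surface} is an interior $U$ which contains no complete curve and is the interior of a model $X$, called \emph{standard}, with one of the sequences below. The last column defines the \emph{index} of $U$ in terms of the Picard rank $\rho$ of $X$ over $k$.
\[\begin{array}{|l|l|l|}\hline
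\text{type}&\text{sequence}&\text{index } d(U)\\ \hline
\mathrm{I}_m\ (m\ge0)&(0,0,0,-m)&\rho-2\\
\mathrm{II},\ \mathrm{III},\ \mathrm{IV}&(1,3),\ (1,2),\ (1,1)&\rho\\
\mathrm{I}_m^*\ (m\ge0)&(0,-m)&\rho-2\\
\mathrm{IV}^*,\ \mathrm{III}^*,\ \mathrm{II}^*&(3),\ (2),\ (1)&\rho-1\\ \hline
\end{array}\]
The surfaces of the last two rows are \emph{starred}. Their standard models are conic bundles of degree $\le4$ and del Pezzo surfaces of degree $\le 3$. Each starred surface has an involution $\iota$ with $\iota^*\omega_0=-\omega_0$, described in Lemma~\ref{Lem:Inv}. It is a de Jonqui\`eres involution for $\mathrm I_m^*$, a Geiser involution for $\mathrm{IV}^*$ and $\mathrm{III}^*$, and a Bertini involution for $\mathrm{II}^*$. A starred surface of index $1$ is called \emph{exceptional}.

\begin{theo}\label{Thm:Gen}
Let $k$ be any field, and let $\cE$ be the set of $\Symp^\pm(k)$-orbits of exceptional surfaces. Each orbit has a member containing $T$. Choose one such member in each orbit, together with its involution $\iota$.
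\begin{enumerate}
\item The group $\Symp^\pm(k)$ is generated by $\GL(2,\ZZ)$, the shears and the chosen involutions. If $\mathrm{char}(k)\ne2$, the group $\Symp(k)$ is generated by $\SL(2,\ZZ)$, the shears and the maps $\tau\iota$.
\item There is a homomorphism $\Symp^\pm(k)\to\bigoplus_{\cE}\ZZ/2$ which is trivial on $\GL(2,\ZZ)$ and on the shears, and which sends the chosen involutions to the standard basis. So none of these can be omitted.
\item The set $\cE$ is empty if $k$ is algebraically closed, and infinite otherwise.
\end{enumerate}
In particular, $\Symp(k)$ is generated by the monomial maps and shears that it contains if and only if $k$ is algebraically closed.
\end{theo}

Let $\cK$ be the poset of Kodaira surfaces. The next result says that, up to homotopy, $\cK$ is a contractible cell complex with one cell of dimension $d(U)$ for each $U$. Over an algebraically closed field, the indices in the four rows of the table are $m$; $2,3,4$; $m+4$; and $6,7,8$.

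\begin{theo}\label{Thm:Complex}
Over any field, the poset $\cK$ is contractible. For each $U\in\cK$, the poset of Kodaira surfaces strictly contained in $U$ is homotopy equivalent to the sphere $S^{d(U)-1}$. The surfaces of index $0$ form the orbit of $T$ under $\Symp^\pm(k)$.
\end{theo}

Thus all relations come from surfaces of index at most $2$ (Corollary~\ref{Cor:Pres}). This presentation is geometric: we do not expand it into a list of words. For $H$ everything is explicit.

\begin{theo}\label{Thm:H}
The group $H$ acts on a contractible two-dimensional regular cell complex whose faces are pentagons. There is one orbit of vertices, one of edges and one of faces, with stabilisers $\SL(2,\ZZ)$, $\langle PC\rangle\simeq\ZZ$ and $\langle P\rangle\simeq\ZZ/5$. Consequently $H$ is of type $F_\infty$, has rational cohomological dimension $2$, and
$$H_2(H,\ZZ)=\ZZ,\qquad H_{2i+1}(H,\ZZ)=\ZZ/60,\qquad H_{2i+2}(H,\ZZ)=0\qquad(i\ge1).$$
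\end{theo}

Blanc's presentation amounts to the simple connectedness of this complex.

We borrow several ideas. The decomposition of the ample cone in Section~\ref{Sec:Fib} comes from the Sarkisov program \cite{HM,LaZ}, and a contractible complex of fibrations was built for the full birational group by He \cite{He}. For the full Cremona group over non-closed fields, generation by involutions and homomorphisms to $\ZZ/2$ are studied in \cite{Zim,LaZ,LS,BFSZ}; our parity argument is modelled on these works. Mandel \cite{Man} singled out the surfaces with Kodaira monodromy, and the dichotomy between starred and unstarred types, over algebraically closed fields of characteristic $0$. Over $\C$, the sphere of type $\mathrm I_0^*$ has a counterpart in the tagged arc complex of the four-punctured sphere \cite{FST}. The fact that folding can create inequivalent cluster structures appears in \cite{Zho}.

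\section{Some reminders on surfaces and posets}
Our surfaces are regular, projective and rational over $k$, and intersection numbers are computed over $k$. They satisfy $H^1(X,\cO_X)=0$. We view $\omega_0$ as a rational section of the dualising sheaf. The following facts hold over any field; see \cite{Tan} and \cite[Sections 2--3]{BFSZ}.

Birational morphisms are sequences of blow-ups of closed points, and birational maps have a unique minimal resolution. The blow-up $f\colon Y\to X$ of a point of degree $e$ satisfies $K_Y=f^*K_X+E$ and $E^2=K_Y\cdot E=-e$. Conversely, a curve with $E^2<0$ and $K_Y\cdot E<0$, called a curve \emph{of the first kind}, is contracted by such a blow-up.

Let $A$ be an ample real class on $Y$ such that $K_Y+A$ is pseudo-effective and not big. Successive contractions of curves of the first kind on which $K+A$ is negative lead to a surface $X$ where $K_X+A_X$ is nef; the push-forward $A_X$ is ample. By the cone and base point free theorems, either $K_X+A_X=0$, or $K_X+A_X$ is a positive multiple of the fibre class of a morphism $X\to\p^1$ with connected fibres.

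A poset has the topology whose open sets are the down-closed subsets. This space is naturally weakly equivalent to the order complex \cite{McC}, and ``equivalence'' or ``$\simeq$'' will refer to weak homotopy equivalence. We use the following standard facts \cite{McC,Qui}.
\begin{enumerate}
\item[(P1)] Let $\varphi$ be a map from a space, possibly a poset, to a poset $\cS$. If all the sets $\varphi^{-1}(\cS_{\le\sigma})$ are open and contractible, then $\varphi^{-1}(\cS')\to\cS'$ is an equivalence for each down-closed $\cS'\subset\cS$.
\item[(P2)] Two order-preserving maps $f\le g$ are homotopic.
\item[(P3)] Removing pairwise incomparable elements $\sigma$, for each of which $\cS_{<\sigma}$ or $\cS_{>\sigma}$ is contractible, does not change the homotopy type.
\end{enumerate}

\section{Models and their fibrations}
The first lemma is a version of \cite[Proposition 3.3]{Bla}.

\begin{lemm}\label{Lem:Models}
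\begin{enumerate}
\item Let $Y\to X$ be a birational morphism. Then $Y$ is a model if and only if $X$ is a model and all the points blown up lie on the successive boundaries. In this case $U_X\subset U_Y$.
\item Any two models are dominated by a third one.
\item For two models, $U_X\subset U_Y$ if and only if $X$ is dominated by a model obtained from $Y$ by blowing up nodes of the boundaries.
\end{enumerate}
\end{lemm}
\begin{proof}
For one blow-up we have $D_Y=f^*D_X-E$. If $Y$ is a model, then either $D_Y\simeq D_X$ and a smooth point of $D_X$ is blown up, or $E$ is a component of $D_Y$ and $D_X$ is a cycle with a node at $f(E)$. The converse is clear, and (1) follows. Note that blowing up a node does not change the interior.

Let $Y'\to Y$ be the minimal resolution of $Y\dasharrow X$. Above each point blown up there is a curve of the first kind of $Y'$, which by minimality is not contracted in $X$. If the point were outside the boundary, $\omega_0$ would vanish along this curve, which is impossible on $X$. This proves (2). If the point is a smooth point of the boundary, this curve meets $U_X$ and is not a curve of $U_Y$. This proves (3).
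\end{proof}

Let $U=U_X$, where $X$ has sequence $(b_1,\dots,b_n)$. We set
$$Q(U)=12-n-K_X^2,\qquad r(U)=\rho(X)-n+2,\qquad \theta(U)=\operatorname{tr}\prod_{i=1}^n\begin{pmatrix}0&-1\\1&-b_i\end{pmatrix},$$
except that $\theta(U)=2-b_1$ if $n=1$. These numbers are unchanged when a node is blown up, so they depend only on $U$. We will need the values
\[\begin{array}{c|ccc}
\text{sequence}&(0,a,0,b)&(a,b)&(e)\\ \hline
(Q,\theta)&(-a-b,\,2)&(6-a-b,\,ab-2)&(11-e,\,2-e).
\end{array}\]
They show that the type of a Kodaira surface is well defined. The index is $r-2$ for starred surfaces, and $r$ for the others.

We write $\sim$ between sequences when one can pass from the first to the second by blowing up nodes and contracting boundary curves. For instance $(e)\sim(-1,e-4)$, and $(\dots,a,0,b,\dots)\sim(\dots,a+1,0,b-1,\dots)$.

\begin{lemm}\label{Lem:Sub}
Let $U'\subsetneq U$ be interiors, where $U$ contains no complete curve. Then $U\setminus U'$ is the disjoint union of $r(U)-r(U')>0$ affine lines over finite extensions of $k$, whose degrees add up to $Q(U)-Q(U')$. Their closures in a suitable model are of the first kind, and removing only some of them from $U$ also gives an interior.
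\end{lemm}
\begin{proof}
Choose $Y\to X$ with $U_Y=U$ and $U_X=U'$. The blow-up of a smooth point of the boundary, of degree $e$, adds $1$ to $r$ and $e$ to $Q$. Its exceptional curve meets the boundary transversally in one point. This point is not blown up later, since otherwise $U$ would contain a complete curve.
\end{proof}

So the interiors strictly contained in such a $U$ correspond to the simplices of a simplicial complex $\Sigma(U)$, whose vertices are the removable curves.

A \emph{fibration} $X/Z$ is a model $X$ with a morphism to $Z=\pt$ or $Z=\p^1$, having connected fibres, such that $-K_X$ is relatively ample. Thus $X$ is a del Pezzo surface or a conic bundle. By Nakai's criterion, a model is del Pezzo if and only if its interior has no complete curve and $D_X$ has positive degree on each of its components. For $n\ge2$ the last condition means that all $b_i\ge-1$. We write $X'/Z'\le X/Z$ if $X\to Z$ factors as $X\to X'\to Z'\to Z$. This defines a poset $\cS$.

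Let $X/\p^1$ be a conic bundle, with fibre class $F$. Its fibres are integral conics or pairs of lines. Since $D_X\cdot F=2$, the horizontal part of $D_X$ consists of two sections or of one bisection. Call a fibre \emph{special} if it contains a node of $D_X$. There are two special fibres in the first case and one in the second, and they lie over rational points. A special fibre is of one of three kinds:
\begin{itemize}
\item contained in $D_X$;
\item the union of a component of $D_X$ and a curve not in $D_X$;
\item integral and not contained in $D_X$.
\end{itemize}
For $\sigma=X/\p^1$, let $\hat\sigma$ be obtained by blowing up the node on each fibre of the third kind, which turns it into a fibre of the second kind. Let $\bar\sigma$ be obtained from $\hat\sigma$ by contracting the components of special fibres which are not in the boundary. Both operations preserve the order on conic bundles, and $\sigma\le\hat\sigma\ge\bar\sigma$. We call $\sigma$ \emph{clean} if $\sigma=\bar\sigma$.

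Let $u(X/\p^1)$ be $U_X$ minus the special fibres, which is the interior of $\bar\sigma$. Let $u(X/\pt)=U_X$. The map $u$ preserves the order, and we denote its image by $\cP$.

\begin{lemm}\label{Lem:List}
The poset $\cP$ consists of the Kodaira surfaces, and of the interiors without complete curves which have a model of sequence $(e)$ with $e\ge5$, or $(0,b)$ with $b\ge1$.
\end{lemm}
\begin{proof}
Each model in the statement is del Pezzo, or has a boundary component of square $0$ whose pencil makes it a clean conic bundle.

Conversely, let $X/\p^1$ be clean. A curve disjoint from $D_X$ would be vertical and of anticanonical degree $0$, so there is none. After contracting one component in each reducible special fibre, the sequence is $(0,b)$ or $(0,a,0,b)$. In the second case the two sections $B_1,B_2$ are disjoint. So $a+b=(B_1-B_2)^2\le0$, and $(0,a,0,b)\sim(0,0,0,a+b)$.

If $X$ is del Pezzo, contract boundary $(-1)$-curves until $n=1$ or all $b_i\ge0$. We then apply the Hodge index theorem.
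\begin{itemize}
\item If $n=1$ we get $(e)$ with $e\ge1$, and $(4)\sim(0,-1)$.
\item If $n=2$ we have $b_1b_2\le4$. This gives $(0,b)$, or $(1,b)$ with $1\le b\le4$, or $(2,2)$.
\item If $n=3$ we have $b_ib_j\le1$ for $i\neq j$. This gives $(1,1,1)$ or $(a,0,b)\sim(1,a+b+2)$.
\item If $n\ge4$, disjoint components are proportional and of square $0$, which forces $(0,0,0,0)$.
\end{itemize}
Finally $(1,4)\sim(1,0,1)\sim(0,0,0,-1)$, $(2,2)\sim(0,-1,0,-1)$ and $(1,1,1)\sim(0,1,0,-1)$.
\end{proof}

\section{Decomposition of the ample cone}\label{Sec:Fib}
For a model $Y$, let $\cS_Y$ be the set of fibrations $X/Z$ with $X$ dominated by $Y$. Let $\Lambda_Y\subset\Pic(Y)_\R$ be the set of ample classes $A$ such that $K_Y+A$ lies on the boundary of the pseudo-effective cone $\Eff(Y)$. As $K_Y\notin\Eff(Y)$, each ray of the ample cone meets $\Lambda_Y$ in one point, which depends continuously on the ray. Hence $\Lambda_Y$ is contractible.

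For $A\in\Lambda_Y$, the minimal model program gives a fibration $\varphi(A)=X/Z\in\cS_Y$ and a decomposition
\begin{equation}\label{eq:Zar}
K_Y+A=M+N.
\end{equation}
Here $M$ is a positive multiple of the fibre class if $Z=\p^1$, and is zero if $Z=\pt$. The divisor $N$ is effective and its support is exactly the exceptional locus of $Y\to X$. This is the Zariski decomposition, so it characterises $\varphi(A)$.

\begin{prop}\label{Prop:Cone}
The map $\varphi\colon\Lambda_Y\to\cS_Y$ satisfies the hypothesis of \textup{(P1)}. In particular $\cS_Y$ is contractible.
\end{prop}
\begin{proof}
Fix $\sigma=X/Z\in\cS_Y$, with $f\colon Y\to X$. Choose $M$ as above such that $M-K_X$ is ample on $X$, and an exceptional divisor $\Theta$ such that $-\Theta$ is $f$-ample. For small $\epsilon>0$, the class $A_0=f^*(M-K_X)-\epsilon\Theta$ is ample and $\varphi(A_0)=\sigma$.

Suppose that $\varphi(A_1)=\sigma'\le\sigma$. Adding the decompositions \eqref{eq:Zar}, we see that $\varphi((1-s)A_0+sA_1)=\sigma'$ for $0<s\le1$. So $\varphi^{-1}(\cS_{\le\sigma})$ is star-shaped.

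For openness, it is enough to show that $\varphi(A)\le\sigma$ when $A\in\Lambda_Y$ is close to some $A_0$ with $\varphi(A_0)=\sigma$. The contractions $Y\to X$ are still steps of the program for $K_Y+A$. So $\varphi(A)=X'/Z'$, where $X$ dominates $X'$. This suffices if $Z=\pt$.

If $Z=\p^1$, the class $L=K_X+A_X$ is close to $aF$ for some $a>0$. Fix an ample class $R$ and write $L=\epsilon R+L'$ with $L'\cdot F=0$. The components of the fibres span $F^\perp$, and $F$ lies in the interior of the cone that they generate. So $L'-\frac a2F$ is effective. We have $\epsilon\ge0$ since $L\cdot F\ge0$, and then $\epsilon=0$ since $L$ is not big. The nef part of $L$ is thus orthogonal to $F$. It is non-zero, because the push-forward of $F$ to $X'$ is non-zero. Hence it is a positive multiple of $F$, and $Z'=Z$.
\end{proof}

\begin{coro}\label{Cor:Link}
Let $\sigma^+=X/\pt$ be a fibration. Then $\cS_{<\sigma^+}\simeq S^{\rho(X)-2}$. If $\sigma$ is a conic bundle $X/\p^1$, or is $X'/\pt$ where $X\to X'$ is a single blow-up, then $\cS_{<\sigma^+}\setminus\{\sigma\}$ is contractible.
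\end{coro}
\begin{proof}
The map $A\mapsto K_X+A$ identifies $\Lambda_X$ with a star-shaped neighbourhood of $0$ in $\partial\Eff(X)$. The fibration $\sigma^+$ corresponds to $0$, and $\varphi$ is constant on open rays. The rays form a sphere $S^{\rho(X)-2}$. The element $\sigma$ is maximal in $\cS_{<\sigma^+}$ and corresponds to a single ray. Both assertions follow from (P1).
\end{proof}

For an interior $U$, let $\cP(U)$ and $\cK(U)$ be the sets of elements of $\cP$ and $\cK$ contained in $U$. Let $\cP^\circ(U)$ and $\cK^\circ(U)$ be the sets of those strictly contained in $U$. We also put
$$\cS(U)=\{X/Z\in\cS\mid U_X\subset U\},\qquad \cS^\circ(U)=\{\sigma\in\cS(U)\mid u(\sigma)\ne U\}.$$
By Lemma~\ref{Lem:Models}, $\cS(U)$ is the directed union of the $\cS_Y$ with $U_Y=U$. So it is contractible.

\begin{lemm}\label{Lem:u}
The maps $u\colon\cS(U)\to\cP(U)$ and $u\colon\cS^\circ(U)\to\cP^\circ(U)$ are equivalences.
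\end{lemm}
\begin{proof}
By (P1), we need $\Phi=\{\sigma\in\cS(U)\mid u(\sigma)\subset U'\}$ to be contractible for each $U'\in\cP(U)$. This poset contains the contractible poset $\cS(U')$, and has the same del Pezzo elements. Let $\mathcal C\subset\mathcal C^+$ be the sets of conic bundles in $\cS(U')$ and in $\Phi$. Both are stable under $\sigma\mapsto\hat\sigma$ and $\sigma\mapsto\bar\sigma$, and they have the same clean elements. By (P2), the inclusion $\mathcal C\subset\mathcal C^+$ is an equivalence. Every chain of $\Phi$ lies in $\cS(U')$ or in $\mathcal C^+$, and these two posets intersect in $\mathcal C$. Hence $\cS(U')\subset\Phi$ is an equivalence.
\end{proof}

\begin{lemm}\label{Lem:Collapse}
If $U\in\cP\setminus\cK$, then $\cS^\circ(U)$ is contractible.
\end{lemm}
\begin{proof}
We remove from $\cS(U)$ the elements with $u(\sigma)=U$. These are the del Pezzo surfaces and the clean conic bundles with interior $U$. We do so by pairs $\sigma<\sigma^+$ as in Corollary~\ref{Cor:Link}, where $\sigma^+$ is the only remaining element above $\sigma$. By (P3) and that corollary, removing first $\sigma$ and then $\sigma^+$ preserves the homotopy type. We find the pairs by comparing $Q$ and $\theta$ with the lists in the proof of Lemma~\ref{Lem:List}.

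Suppose that $U$ has sequence $(e)$ with $e\ge5$, so that $\theta\le-3$. There is no conic bundle to remove, and each del Pezzo model contracts to one of sequence $(e)$. Blowing up its node gives a del Pezzo model of sequence $(-1,e-4)$, with a single $(-1)$-curve in the boundary. Blowing up one more node creates a $(-2)$-curve. We pair each model of sequence $(e)$ with its blow-up.

Suppose that $U$ has sequence $(0,b)$ with $b\ge1$, so that $\theta=-2$ and $Q\le5$. The models involved have sequence $(0,b)$ or $(-1,-1,b-1)$. Each of them is del Pezzo and has exactly one clean conic bundle structure. We pair $X/\p^1$ with $X/\pt$, and remove first the pairs with $n=3$, then those with $n=2$.
\end{proof}

\begin{prop}\label{Prop:Contr}
For each interior $U$, the poset $\cK(U)$ is contractible, and the maps
$$\cS^\circ(U)\longrightarrow\cP^\circ(U)\longleftarrow\cK^\circ(U)$$
are equivalences. The poset $\cK$ is contractible.
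\end{prop}
\begin{proof}
We first prove that $\cK(U)$ is contractible for $U\in\cP$, by induction on $r(U)$, which is at least $-1$ by Lemma~\ref{Lem:List}. This is clear if $U\in\cK$. Otherwise, (P1) and the induction hypothesis give $\cK(U)=\cK^\circ(U)\simeq\cP^\circ(U)$, which is contractible by Lemmas~\ref{Lem:u} and~\ref{Lem:Collapse}.

For an arbitrary $U$, (P1) now shows that $\cK(U)\subset\cP(U)$ and $\cK^\circ(U)\subset\cP^\circ(U)$ are equivalences, and we apply Lemma~\ref{Lem:u}. Finally, $\cK$ is the directed union of the $\cK(U)$.
\end{proof}

In particular (P1) gives $\cK^\circ(U)\simeq\Sigma(U)$ whenever $U$ has no complete curve.

\section{Kodaira surfaces and the proofs of Theorems~\ref{Thm:Gen} and~\ref{Thm:Complex}}
We write $G=\Symp^\pm(k)$. We first examine the posets $\cK^\circ(U)$ type by type.

\begin{lemm}\label{Lem:In}
If $U$ has type $\mathrm I_m$, then $\Sigma(U)$ is the boundary of a cross-polytope of dimension $d(U)$, and all interiors contained in $U$ have a type $\mathrm I_{m'}$. The minimal ones are tori $\Spec k[t^{\pm1},z^{\pm1}]$, where $t$ is fixed and any two of the functions $z$ differ by a factor in $k(t)^*$.
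\end{lemm}
\begin{proof}
The standard model is a conic bundle with two boundary sections $B_1,B_2$, two special fibres $t=0,\infty$, and $d(U)$ reducible fibres. The unit $t$ is constant on every affine line in $U$, and an irreducible fibre meets the boundary twice. By Lemma~\ref{Lem:Sub}, the interiors in $U$ are thus obtained by removing at most one component from each reducible fibre. Contracting one component in each of them gives a $\p^1$-bundle with two disjoint sections. Its interior is a torus, whose coordinate $z$ has divisor $B_1-B_2$ on the generic fibre.
\end{proof}

\begin{lemm}\label{Lem:II}
If $U$ has type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$, then $r=r(U)\ge2$ and $\cK^\circ(U)$ is $(r-2)$-connected.
\end{lemm}
\begin{proof}
The two boundary curves of a standard model are independent, so $r=\rho\ge2$. Since $|\theta|\le1$ and $Q\le4$, the elements of $\cS(U)\setminus\cS^\circ(U)$ are del Pezzo surfaces with $n\ge2$. By Corollary~\ref{Cor:Link}, the contractible space $\cS(U)$ is obtained from $\cS^\circ(U)$, up to homotopy, by attaching for each of them a cell of dimension $\rho-1=r+n-3$.

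An element $\sigma$ with $n=2$ has sequence $(1,b)$ with $1\le b\le 3$. Blowing up a node gives a del Pezzo surface $\sigma^+$ of sequence $(0,-1,b-1)$. The contractible poset $\cS_{<\sigma^+}\setminus\{\sigma\}$ contains $\cS_{<\sigma}$ and lies in $\cS^\circ(U)$. So the cells of dimension $r-1$ are attached by null-homotopic maps. The space obtained by attaching them retracts to $\cS^\circ(U)$. It is $(r-2)$-connected, since the other cells have dimension at least $r$.
\end{proof}

If $U$ is starred, its boundary components are independent in the Picard group. So $\cO(U)^*=k^*$, and $\Pic(U)_\R$ has dimension $d(U)$.

\begin{lemm}\label{Lem:Inv}
Each starred surface $U$ has an involution $\iota$ which satisfies $\iota^*\omega_0=-\omega_0$ and acts as $-1$ on $\Pic(U)_\R$.
\end{lemm}
\begin{proof}
Suppose that $U$ has type $\mathrm I_m^*$. The standard model is a conic bundle $t\colon X\to\p^1$ whose boundary consists of the fibre $t=\infty$ and a bisection $B$. In suitable coordinates, $t|_B=w+c/w$ with $c\in k^*$. Let $X'$ be the part of $X$ above $\A^1$. The sheaf $\cO(B)=\cO(-K)$ embeds $X'$ as a family of plane conics, and we have an exact sequence
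$$0\to k[t]\to H^0(X',\cO(B))\to H^0(B\cap X',\cO(B))\simeq k[w^{\pm1}]\to0.$$
Lift the $k[t]$-basis $1,w$ of $k[w^{\pm1}]$ to functions $z_1,z_2$ on $U$. As $w^2-tw+c=0$, the surface $U\subset\A^3$ has an equation
$$z_2^2-tz_1z_2+cz_1^2+\alpha z_1+\beta z_2+\gamma=0,\qquad\alpha,\beta,\gamma\in k[t].$$
We define
$$\iota\colon(t,z_1,z_2)\mapsto(t,\ z_1,\ tz_1-\beta-z_2).$$
It acts on $B$ by $w\mapsto c/w$. The residue of $\omega_0$ along $B$ is a multiple of $dw/w$, and $\iota^*\omega_0/\omega_0$ is a unit, hence a constant. So $\iota^*\omega_0=-\omega_0$. The equation is monic in $z_2$, so $\iota$ exchanges the two components of each reducible fibre. These components span $\Pic(U)_\R$, and whole fibres are principal. Hence $\iota$ acts as $-1$.

For the other types, take the standard model $X$, and blow up the node in the case $\mathrm{IV}^*$. We get a del Pezzo surface of degree $2$ or $1$, with boundary $D$. By induction, $H^1(X,jD)=0$ for $j\ge0$, so sections of $\cO_D(jD)$ lift to $X$. As usual, this gives a finite morphism of degree $2$ to $\p^2$ or $\p(1,1,2)$, for which $D$ is the preimage of a line.

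The two branches at a node of $D$ map to the same point of this line, so both are unramified. Hence the morphism is separable, even in characteristic $2$, and its involution $\iota$ exchanges these branches. The double residue at the node changes sign, so $\iota^*\omega_0=-\omega_0$. For $L\in\Pic(X)$, the class $L+\iota^*L$ comes from the quotient. It is thus proportional to $K_X$, which vanishes on $U$.
\end{proof}

\begin{prop}\label{Prop:Star}
If $U$ is starred, there is an equivalence $S^{d(U)-1}\to\cS^\circ(U)$ which intertwines the antipodal map and $\iota$.
\end{prop}
\begin{proof}
Let $Y$ be a model with interior $U$ which dominates a standard model $X_0$. Let $W\subset\Pic(Y)_\R$ be the span of the components $D_i$ of $D=D_Y$.

\emph{Step 1. A divisor supported on $D$ minus one component $D_i$ has square $\le0$.}
Contract all the exceptional curves of $Y\to X_0$ except $D_i$. This can only increase the square. If $D_i$ is a curve of $X_0$, the assertion is clear from the sequence. Otherwise we obtain the weighted blow-up of a node, with weights $(p,q)$. The strict transform of the boundary then has intersection matrix
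$$\left(e-\frac{(p+q)^2}{pq}\right)\quad\text{with } e\le3,\qquad\text{or}\qquad\begin{pmatrix}-p/q&1\\1&-m-q/p\end{pmatrix}.$$
Both are negative semi-definite.

\emph{Step 2. For $A\in\Lambda_Y$, we have $u(\varphi(A))=U$ if and only if $A\in W$.}
If $u(\varphi(A))=U$, then $K_Y$, $M$ and $N$ in \eqref{eq:Zar} lie in $W$, and so does $A$.

Conversely, let $A=\sum a_iD_i$ and $a=\min a_i$. The divisor $A-aD$ is effective, and it is not big by Step 1. The line $s\mapsto A-sD$ meets $\partial\Eff(Y)$ only at $s=1$, so $a=1$. Thus $K_Y+A$ is represented by an effective divisor $L$ supported on a proper part of $D$. The negative part of a Zariski decomposition satisfies $N\le L$. So $\varphi(A)=X/Z$ has $U_X=U$.

If $Z=\p^1$, then $L-N$ is a non-zero effective divisor in the class $M$, so $D$ contains a whole fibre. If $D$ had two horizontal components, this fibre together with one of them would contradict Step~1. So there is only one special fibre, and it lies in $D$. Hence $u(\varphi(A))=U$.

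\emph{Step 3.} Replacing $Y$ by the minimal resolution of $\iota$, we assume that $\iota$ acts on $Y$. Since $\varphi$ is surjective, Step 2 shows that $W$ contains an ample class $A_0$, which we can take $\iota$-invariant. The involution acts as $-1$ on $W^\perp\simeq\Pic(U)_\R$. Take a small sphere centred at $A_0$ in $A_0+W^\perp$, and project it radially to a sphere $\Omega\subset\Lambda_Y$.

The ample cone is open, convex and meets $W$. So the projections of $\Omega$ and of $\Lambda_Y\setminus W$ to $\Pic(U)_\R\setminus\{0\}$ are equivalences. By Step 2 and (P1), $\varphi\colon\Omega\to\cS_Y\cap\cS^\circ(U)$ is an equivariant equivalence.

Let $f\colon Y'\to Y$ be a sequence of blow-ups of nodes, and let $\Theta$ be as in Proposition~\ref{Prop:Cone}. For small $\epsilon$, the map $A\mapsto f^*A-\epsilon\Theta$ sends $\Omega$ into $\Lambda_{Y'}$. It commutes with $\varphi$ and with the projections to $\Pic(U)_\R$. So $\Omega\to\cS_{Y'}\cap\cS^\circ(U)$ is also an equivalence, and we pass to the union over $Y'$.
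\end{proof}

We can now prove the generation statement.

\begin{proof}[Proof of Theorem~$\ref{Thm:Gen}(1)$]
In each orbit of exceptional surfaces which has a member containing $T$, choose such a member. Let $G_1$ be generated by $\GL(2,\ZZ)$, the shears and the chosen involutions. It contains $\Aut(T)$. Call a minimal element of $\cK$ \emph{good} if it lies in the $G_1$-orbit of $T$. We show by induction on $r(U)$ that, for $U\in\cK$, if one minimal element of $\cK(U)$ is good, then all are.

There is nothing to prove if $U$ is minimal. Otherwise, the induction hypothesis shows that the property holds in each connected component of $\cK^\circ(U)$. By Lemma~\ref{Lem:II} and Proposition~\ref{Prop:Star}, it remains to treat two cases.

If $U$ has type $\mathrm I_m$, we may assume that $T\subset U$. By Lemma~\ref{Lem:In}, each torus in $U$ is the image of $T$ under a shear conjugated by an element of $\Aut(T)$. So it is good.

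If $U$ is exceptional and contains $g_1T$ with $g_1\in G_1$, then $U=gU_0$, where $g\in G$ and $U_0$ is a chosen surface. The two components of $\cK^\circ(U_0)$ contain $T$ and $\iota T$. So all minimal elements of $\cK(U_0)$ are good, and $g^{-1}g_1T$ is one of them. Since the stabiliser of $T$ is $\Aut(T)$, we get $g\in G_1$. This completes the induction.

As $\cK$ is connected, all its minimal elements are good. Therefore $G=G_1$, and each orbit of Kodaira surfaces has a member containing $T$.

If $\mathrm{char}(k)\ne2$, the subgroup of $\Symp(k)$ generated by $\SL(2,\ZZ)$, the shears and the $\tau\iota$ is normalised by $\tau$. Together with $\tau$ it generates $G$, so it is $\Symp(k)$.
\end{proof}

From now on, a \emph{torus} is an element of the orbit of $T$. We have shown that the tori are the minimal elements of $\cK$. In particular no starred surface has index $0$, and every interior contains a torus.

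\begin{proof}[Proof of Theorem~$\ref{Thm:Complex}$]
It remains to see that $\Sigma(U)\simeq S^{r-1}$ when $U$ has type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$, where $r=r(U)$. The facets of $\Sigma(U)$ correspond to tori, so the complex is pure of dimension $r-1$. The link of the simplex corresponding to $U'\subset U$ is $\Sigma(U')$.

If $r(U')=1$, then $U'$ is obtained by blowing up one point of the boundary of a toric surface. It has type $\mathrm I_m$ and contains exactly two tori. If $r(U')\ge2$, then $\Sigma(U')$ is connected. Indeed $U'$ is not starred since $Q(U')\le4$, so this follows from Lemmas~\ref{Lem:In} and~\ref{Lem:II} if $U'\in\cK$, and from Proposition~\ref{Prop:Contr} otherwise. Hence $\Sigma(U)$ is a strongly connected pseudomanifold without boundary.

We check that it is finite. Let $D_1,D_2$ be the boundary curves of a standard model $X$, with squares $1$ and $b$. Let $E$ be a vertex, of degree $e\le Q(U)\le4$. Its closure meets a single boundary divisor. This divisor is $D_1$, $D_2$ or the exceptional curve of a weighted blow-up of a node. Accordingly, let $(p,q)$ be $(1,0)$, $(0,1)$ or the pair of weights. The closure $\bar E\subset X$ satisfies
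$$\bar E\cdot D_1=ep,\qquad \bar E\cdot D_2=eq,\qquad \bar E^2=e^2pq-e.$$
If $\bar E_\perp$ is its projection to $\langle D_1,D_2\rangle^\perp$, this gives
$$\frac{e^2(bp^2-bpq+q^2)}{4-b}-\bar E_\perp^2=e\le4.$$
As $1\le b\le3$, the left-hand side is a positive definite quadratic form in the class of $\bar E$. So there are finitely many classes, and finitely many boundary divisors involved. On a model containing all these divisors, the closure of $E$ has negative square and is determined by its class.

It follows that $H_{r-1}(\Sigma(U),\ZZ/2)=\ZZ/2$. By Lemma~\ref{Lem:II}, $\Sigma(U)$ is homotopy equivalent to a wedge of $(r-1)$-spheres, hence to a single one.
\end{proof}

\begin{coro}\label{Cor:Pres}
The group $\Symp^\pm(k)$ has the following presentation. There is a generator $[g]$ whenever $T$ and $gT$ lie in a common Kodaira surface of index $\le2$. There is a relation $[g][h]=[gh]$ whenever $T$, $gT$ and $ghT$ do.
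\end{coro}
\begin{proof}
Let $\cK'$ be the set of Kodaira surfaces contained in one of index $\le2$. We obtain $\cK$ from $\cK'$ by adding the other elements in order of increasing $r$, each time coning off a simply connected poset. So $\cK'$ is simply connected.

Let $V$ be the set of points of its order complex whose supporting chain has a largest element containing $T$. This set is open and path-connected, and its translates cover the complex. Macbeath's theorem \cite[Theorem I.8.10]{BH} then presents $G$ with a generator for each $g$ such that $V\cap gV\ne\emptyset$, and a relation for each pair $g,h$ such that $V\cap gV\cap ghV\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Gen}(2)$]
Fix an orbit $O\in\cE$. A \emph{colouring} of $U\in\cK$ is a map from the set of tori in $U$ to $\ZZ/2$. By induction on $r(U)$, we select a pair $\{c,c+1\}$ of \emph{admissible} colourings of each $U$, compatibly with restriction and with the action of $G$.

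If $U$ is unstarred, or exceptional and not in $O$, we take the constant colourings. If $U\in O$, we take those which are constant on each component of $\cK^\circ(U)$ and distinguish the two components. These choices are compatible, because in all these cases $\cK^\circ(U)$ contains no starred surface. For unstarred $U$, this follows from Lemma~\ref{Lem:In} or from $Q\le4$. For exceptional $U$, such a surface would have index $0$.

Let $U$ be starred, of index $d\ge2$. The admissible colourings of the elements of $\cK^\circ(U)$ form a double covering of the connected space $\cK^\circ(U)\simeq S^{d-1}$. We claim that it is trivial. Its two sections then define the admissible colourings of $U$.

The claim is clear if $d\ge3$, so let $d=2$. The fibre of the covering above a torus is canonically $\ZZ/2$. So each path between two tori has a holonomy in $\ZZ/2$, which is additive and $\iota$-invariant. Take a path $\ell$ from a torus $T'$ to $\iota T'$. The loop $\ell\cdot\iota\ell$ has holonomy $0$. Its class in $H_1(\cK^\circ(U),\ZZ/2)=\ZZ/2$ depends neither on $\ell$ nor on the starting point, so it is preserved by equivariant equivalences. By Propositions~\ref{Prop:Contr} and~\ref{Prop:Star} it can be computed on a circle with the antipodal map, where it is non-zero. This proves the claim.

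We obtain a $G$-equivariant double covering of the contractible space $\cK$. The action on its two sections is a homomorphism $\delta_O\colon G\to\ZZ/2$. It vanishes on $g$ if and only if a section gives the same colour to $T$ and $gT$. So it vanishes on $\Aut(T)$. It vanishes on $s_f$ for each irreducible polynomial $f\notin kx$, because $T$ and $s_fT$ lie in the surface $\{yy'=f(x),\ x\ne0\}$, of type $\mathrm I_{\deg f}$. It therefore vanishes on all shears. On a chosen involution, it is non-zero exactly when the corresponding surface lies in $O$. By part (1), the product of the $\delta_O$ takes its values in the direct sum.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Gen}(3)$]
If $k$ is algebraically closed, then $\rho=10-K^2$ and so $r=Q$. Starred surfaces then have index at least $4$.

Suppose that $k$ is neither algebraically closed nor real closed. By the Artin--Schreier theorem, it has simple extensions of arbitrarily large degree $e$; if $k$ is finite we take $e$ odd. Blowing up a rational point on a side of the toric model $\p^1\times\p^1$ gives the sequence $(0,0,0,-1)\sim(1,4)$. So $\p^2$, with a line and a conic, is a model. Blowing up a rational point of the line gives a $\p^1$-bundle of sequence $(0,4)$, with $t=w+c/w$ on the bisection.

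Choose a point $w_0$ of degree $e\ge4$ on the bisection such that $k(w_0+c/w_0)=k(w_0)$. This condition is automatic if $e$ is odd. In general it can fail only if $c/w_0$ is a conjugate of $w_0$, which we avoid over an infinite field by multiplying $w_0$ by an element of $k^*$. Blowing up $w_0$ gives a clean conic bundle with $\rho=3$ and sequence $(0,4-e)$. Its interior is exceptional, of type $\mathrm I^*_{e-4}$, and different values of $e$ give different orbits.

If $k$ is real closed, blow up a point of degree $2$ on each side of the coordinate triangle in $\p^2$. The sequence is $(-1,-1,-1)\sim(0,0)$, and $r=3$. The classes orthogonal to all boundary components are the multiples of $\xi=2L-E_1-E_2-E_3$, where $L$ is the class of a line. The restriction $\lambda\in\Pic^0(D)=k^*$ of $\xi$ is, up to inversion, an invariant of the orbit of the interior. Multiplying one of the three points by $\mu\in k^*$ multiplies $\lambda$ by $\mu^{\pm2}$, so $\lambda$ takes infinitely many values. If $\lambda\ne\pm1$, no non-zero multiple of $\xi$ is trivial on $D$. The interior then has no complete curve, and is exceptional.

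The last assertion of the theorem follows, because the homomorphism of part (2) is trivial on $\tau$ and is thus surjective on $\Symp(k)$.
\end{proof}

\begin{rema}
\textup{An exceptional surface $U$ has $r=3$ and contains a torus. So it is obtained from a toric surface by blowing up three closed points, of total degree $Q(U)\ge6$. Over $\R$ this leaves only the type $\mathrm I_0^*$, that is, complements of triangles in cubic surfaces.}
\end{rema}

\section{The group $H=\langle\SL(2,\ZZ),P\rangle$}
We now take $k=\C$. By Lemma~\ref{Lem:Models}, the boundary components of all models are the toric divisors $D_v$, where $v\in\ZZ^2$ is primitive. On $D_v$ we \emph{mark} the point where a primitive monomial orthogonal to $v$ takes the value $-1$.

The group $\SL(2,\ZZ)$ preserves the marked points. So does $IP=(x/(1+y),y)$: on $D_v$ we have $1+y=1$ if $v(y)>0$, we have $1+1/y=1$ if $v(y)<0$, and $y$ is a coordinate if $v(y)=0$. Hence $H$ preserves the marked points.

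Let $\mathcal F$ be the set of models dominated by a surface obtained from $\p^2$ by successive blow-ups of nodes and marked points. This set is stable under such blow-ups, and it is directed. It contains the toric models. It contains the images of $\p^2$ under $P^{\pm1}$, since the base-points of these maps are two nodes and a marked point. So $\mathcal F$ is $H$-invariant. Let $\cK_H$ be the directed union of the $\cK(U_X)$ for $X\in\mathcal F$. It is $H$-invariant, and contractible by Proposition~\ref{Prop:Contr}.

\begin{lemm}\label{Lem:HTypes}
Each element of $\cK_H$ has type $\mathrm I_0$, $\mathrm I_1$ or $\mathrm{II}$.
\end{lemm}
\begin{proof}
We use the period point of \cite{GHK}. On a toric model with marked points $m_i\in D_i$, every line bundle $L$ satisfies
$$L|_D\simeq\cO_D\Big(\sum(L\cdot D_i)\,m_i\Big).$$
It suffices to check this for ample $L$, using a Laurent polynomial which has binomial coefficients along the edges of the polygon of $L$. The formula persists when marked points are blown up.

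Each $X\in\mathcal F$ is dominated by a surface $Y$ obtained in this way, and the map $\Pic^0(D_X)\to\Pic^0(D_Y)$ is an isomorphism. So a line bundle on $X$ which has degree $0$ on each boundary component is trivial on $D_X$. In particular, two disjoint $(-1)$-curves not contained in $D_X$ cannot meet the same component of $D_X$, as their difference would be non-trivial on $D_X$.

The standard models of elements of $\cK_H$ belong to $\mathcal F$, and those of all the other types contain two such curves. For $\mathrm I_m$ with $m\ge2$ and for $\mathrm I_m^*$, take them in two reducible fibres. For $\mathrm{III}$ and $\mathrm{IV}$, take two curves contracted by the morphism to $\p^2$ given by a boundary curve of square $1$. For the remaining types the boundary is irreducible, and any two disjoint $(-1)$-curves will do.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:H}$]
By Lemma~\ref{Lem:HTypes} and the proof of Theorem~\ref{Thm:Complex}, $\cK_H$ is the poset of cells of a contractible regular cell complex. Its vertices, edges and faces have types $\mathrm I_0$, $\mathrm I_1$ and $\mathrm{II}$. An element of $H$ fixing the vertex $T$ lies in $\Aut(T)$ and preserves $\omega_0$ and the marked points. So the stabiliser of $T$ is $\SL(2,\ZZ)$.

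An edge at $T$ is obtained by blowing up the marked point of one divisor $D_v$, and $\SL(2,\ZZ)$ permutes these edges transitively. For $v=(0,1)$ we get $\Spec\C[x^{\pm1},y,\frac{1+x}y]$. Its two ends are exchanged by $PC=(\frac1x,\frac{1+x}y)$. As the complex is connected, $H$ is transitive on vertices and on edges. The stabiliser of $v$ in $\SL(2,\ZZ)$ is generated by $(x,y/x)=(PC)^2$. So the stabiliser of the edge is $\langle PC\rangle\simeq\ZZ$.

A face $U$ at $T$ is obtained by blowing up the marked points of two divisors $D_v\ne D_w$. Then $\Pic(U)$ is the cokernel of the matrix with rows $v,w$. For type $\mathrm{II}$ the boundary curves generate the Picard group of the standard model $\mathbb F_1$, so $\det(v,w)=\pm1$. Conversely such a pair gives the sequence $(-1,-1,0,0)\sim(1,3)$, hence a face. The group $\SL(2,\ZZ)$ acts simply transitively on these unordered pairs. So $H$ acts simply transitively on the pairs formed by a face and one of its vertices.

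For the standard basis of $\ZZ^2$, the face is $\Spec\C[x_1,\dots,x_5]$, where
$$x_1=x,\qquad x_2=y,\qquad x_{i-1}x_{i+1}=1+x_i\quad(i\in\ZZ/5).$$
Indeed, this surface is the union of the two edges $\{x_1\ne0\}$ and $\{x_2\ne0\}$. Its boundary is a circle containing the edges $\{x_i\ne0\}$ and the vertices $\{x_ix_{i+1}\ne0\}$, which form a pentagon. The map $P$ rotates this pentagon, so the stabiliser of the face is $\langle P\rangle$.

The three stabilisers are of type $F_\infty$, so $H$ is too \cite{Bro87}. They have rational cohomological dimension $1$, $1$ and $0$, so that of $H$ is at most $2$. Equality holds because the shears $s_x$ and $s_{1+x}$ generate a copy of $\ZZ^2$ in $H$.

The spectral sequence of the action \cite[VII.7]{Bro} has three columns:
$$E^1_{0,q}=H_q(\SL(2,\ZZ)),\qquad E^1_{1,q}=H_q(\ZZ,\ZZ^-),\qquad E^1_{2,q}=H_q(\ZZ/5),$$
where $\ZZ^-$ is the sign module. The middle column is $\ZZ/2$ for $q=0$, and zero otherwise. For $q>0$, the outer columns are $\ZZ/12$ and $\ZZ/5$ if $q$ is odd, and zero if $q$ is even. So the only differentials which can be non-zero start from $E_{2,0}=\ZZ$, and they end in finite groups of total degree $1$. This gives the stated homology.
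\end{proof}

\end{document}
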